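\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\vip}{\vskip0.15cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ag}{{|\gamma|}}

\newtheorem{theo}{\indent Theorem}
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{cor}[theo]{\indent Corollary}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{defin}[theo]{\indent Definition}

\begin{document}

\title{A capacity criterion for regularization in the cutoff Boltzmann equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the nonlinear spatially homogeneous Boltzmann equation with angular cutoff and kinetic factor $|v-v_*|^\gamma$, $\gamma<0$, starting from a probability measure that is not a Dirac mass. In dimension $d\geq 3$, for all $\gamma\in(-2,0)$ and all integrable angular cross sections, we prove the following alternative for every weak solution. If the singular part of the initial condition is carried by a set of zero Riesz $|\gamma|$-capacity, the solution has a density at every positive time. Otherwise it never has one. For instance, a mixture of two Dirac masses immediately becomes a function. The same alternative holds in dimension $2$ when $\gamma\in(-1,0)$, and for radial solutions in any dimension, for all $\gamma\in(-d,0)$ and all finite angular measures. This includes the nonlinear regularization of the uniform law on a circle or a sphere, which Fournier predicted in 2008 and proved for a linearized planar equation.
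\end{abstract}

\section{Introduction}

We describe a spatially homogeneous gas in dimension $d\geq 2$ by the law $f_t(dv)$ of its velocities at time $t$. The Boltzmann equation says that, for suitable test functions $\varphi$,
\begin{gather}
\int \varphi\, df_t=\int\varphi\, df_0+\int_0^t ds \iint \cA\varphi(v,v_*)f_s(dv)f_s(dv_*),\label{be}\\
\cA\varphi(v,v_*)=\tfrac12 |v-v_*|^\gamma\big\langle \varphi(v')+\varphi(v'_*)-\varphi(v)-\varphi(v_*)\big\rangle,\nonumber
\end{gather}
with $\cA\varphi(v,v)=0$. Here, writing $z=v-v_*$,
\[
v'=\frac{v+v_*}{2}+\frac{(\cos\theta) z+(\sin\theta) |z|\omega}{2},\qquad v'_*=v+v_*-v',
\]
and $\langle\cdot\rangle$ denotes integration of $\theta$ against the angular cross section $\beta(d\theta)$ and of $\omega$ against the uniform law on the unit sphere of $z^\perp$. Background can be found in Villani \cite{V}. We ask when a singular measure $f_0$ gives rise to a solution that has a density. The known answers fall into three groups.

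$\bullet$ Without cutoff, that is when $\beta$ has infinite mass, grazing collisions act as a diffusion, see Alexandre-Desvillettes-Villani-Wennberg \cite{ADVW}. Measure initial conditions were treated by Graham-M\'el\'eard \cite{GM} for the Kac equation, by Morimoto-Yang \cite{MY} for $\gamma=0$, and by Fournier \cite{F15} and Morimoto-Wang-Yang \cite{MWY} for hard and moderately soft potentials. See also Tu-Wang \cite{TW} for the Debye-Yukawa potential.

$\bullet$ With cutoff and $\gamma\geq 0$, the collision frequency is locally bounded, so singularities are damped but never disappear. We refer to Mouhot-Villani \cite{MV} and, for measures, to Lu-Mouhot \cite{LM}.

$\bullet$ With cutoff and $\gamma<0$, the only regularization result we know of is due to Fournier \cite{F08}. He takes $d=2$, $\gamma\in(-2,-1)$, $\beta$ vanishing near $0$ and $f_0$ uniform on a circle, and he linearizes the equation by replacing $f_s(dv_*)$ with $f_0(dv_*)$. He then builds a solution that has a density for almost every $t>0$. He also gives a formal argument, based on radial symmetry, for the same conclusion in the nonlinear case, and predicts its analogue for the sphere when $d=3$ and $\gamma\in(-3,-2)$. Finally, he observes that the linear equation does not regularize if $f_0$ is too regular (finite collision frequency) or too singular (two atoms).

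\vip

We treat the nonlinear equation with a general initial condition, and we obtain a necessary and sufficient condition for regularization. It concerns all positive times and all weak solutions, with no assumption on moments or entropy. The first obstruction found in \cite{F08} turns out to be the only one. The second is due to the linearization.

\vip

Here is the idea, as a guide to the proof. Let $a_k$ be the rate at which a given particle collides with partners at distance about $2^{-k}$. The products of such a collision are spread out at scale $2^{-k}$, so they typically keep their velocity for a time $1/(1+a_0+\dots+a_k)$. The mass of these survivors is thus about $\sum_k a_k/(1+a_0+\dots+a_k)$. By the Abel-Dini theorem, this series diverges together with $\sum_k a_k$. As the total mass is $1$, almost every particle must have a finite collision frequency at each positive time. Hence the particles that start with an infinite one have all collided.

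Atoms escape this argument and are destroyed in another way. A particle that hits an atom produces two particles closer to it, and these hit it sooner. This cascade resembles the shattering of fragmentation models, see Filippov \cite{Fi}. The last step of the proof uses the smoothing effect of two successive collisions, an idea found in Abrahamsson \cite{A} and Lu-Mouhot \cite{LM}.

\vip

Section \ref{res} contains the statements and Section \ref{pr} the proofs. Two elementary lemmas are postponed to the appendix.

\section{Main result}\label{res}

We work under the cutoff assumption, in the following form.

\vip

{\bf Assumption $(A)$:} $\beta$ is a probability measure on $(0,\pi/2]$.

\vip

Any nonzero finite measure on $(0,\pi)$ reduces to this case, by a linear time change and because $\theta\mapsto\pi-\theta$ only exchanges the laws of $v'$ and $v'_*$.

If $\gamma>-2$, then $\cA\varphi$ is bounded for every $\varphi\in C^2_b(\rd)$. If $\gamma\leq -2$, we only consider radial (rotation invariant) measures. We then use the class $\cT$ of $C^2$ functions that are constant near infinity and of the form $a+b|v|^2$ near $0$.

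\begin{defin}
A weakly continuous family $(f_t)_{t\geq 0}$ of probability measures on $\rd$ is called a solution if

$\bullet$ $\gamma\in(-2,0)$ and (\ref{be}) holds for all $\varphi\in C^2_b(\rd)$ and $t\geq0$, or

$\bullet$ $\gamma\in(-d,-2]$, each $f_t$ is radial, and (\ref{be}) holds for all $\varphi\in\cT$ and $t\geq 0$.
\end{defin}

The integrals in (\ref{be}) converge absolutely in both cases, see the proof of Proposition \ref{exist}. For a finite measure $\mu$, we introduce the Riesz potential
\[
U^\mu(x)=\int |x-v|^\gamma\mu(dv)\in[0,\infty],
\]
with $0^\gamma=\infty$, so that $U^\mu$ is infinite at the atoms of $\mu$. Let $f_0^{\rm sing}$ be the singular part of $f_0$ with respect to the Lebesgue measure. Our condition is
\begin{equation}\label{C}
U^{f_0}(v)=\infty\quad\hbox{for $f_0^{\rm sing}$-almost every $v$.}\tag{C}
\end{equation}

\begin{theo}\label{main}
Let $d\geq2$ and $\gamma\in(-d,0)$, and assume $(A)$. Let $f_0$ be a probability measure on $\rd$ that is not a Dirac mass, and that is radial if $\gamma\leq-2$. Solutions starting from $f_0$ exist, including a radial one if $f_0$ is radial. Every solution has the following properties.

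(i) For all $t>0$, $f_t$ has no atom.

(ii) If (\ref{C}) fails, there is no $t\geq 0$ for which $f_t$ has a density.

(iii) If (\ref{C}) holds, then $f_t$ has a density for all $t>0$, in each of the two cases

\quad (a) $\beta$ has a density and $\gamma>\max(-2,1-d)$;

\quad (b) the solution is radial.
\end{theo}

Recall that a Borel set has zero Riesz $\ag$-capacity if it is negligible for every finite measure $\lambda$ with $\int U^\lambda d\lambda<\infty$. Condition (\ref{C}) means exactly that $f_0^{\rm sing}$ is carried by such a set. Indeed, $\{U^{f_0}=\infty\}$ has zero capacity by Lemma \ref{pot}, while the restriction of $f_0$ to $\{U^{f_0}\leq M\}$ charges no set of zero capacity.

For $d\geq 3$, case (a) covers the whole range $\gamma\in(-2,0)$ and every integrable angular cross section. For example, $f_0=\frac12(\delta_{v_0}+\delta_{v_1})$ with $v_0\neq v_1$ is then regularized, however small $\ag$ is. The uniform law on a compact $k$-dimensional submanifold, $k<d$, satisfies (\ref{C}) if and only if $k\leq\ag$. In particular, case (b) gives the following result.

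\begin{cor}\label{sphere}
Let $d\geq 2$ and $\gamma\in(-d,0)$, assume $(A)$, and let $f_0$ be uniform on a sphere centered at $0$. If $\gamma\leq 1-d$, every radial solution has a density for all $t>0$. If $\gamma>1-d$, no solution has a density at any time.
\end{cor}

For radial solutions, this proves the two nonlinear predictions of \cite{F08}, at all positive times and with the exact range of $\gamma$. The measure $\beta$ may be a Dirac mass. The method also sharpens the linear theorem of \cite{F08}: its conclusion holds for every solution and every $t>0$, and $\beta$ need not vanish near $0$.

\begin{prop}\label{lin}
Let $d=2$ and $\gamma\in(-2,-1)$, assume $(A)$, and let $f_0$ be uniform on the unit circle. Let $(f_t)_{t\geq0}$ be probability measures such that, for all bounded Lipschitz $\varphi$ and all $t\geq0$,
\[
\int\varphi\,df_t=\int\varphi\,df_0+\int_0^tds\iint_{v\neq v_*}|v-v_*|^\gamma\langle\varphi(v')-\varphi(v)\rangle f_s(dv)f_0(dv_*).
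\]
Then $f_t$ has a density for all $t>0$.
\end{prop}

We do not know whether (iii) holds for non-radial solutions when $d=2$ and $\gamma\in(-2,-1]$, or when $\beta$ has no density. In these two situations we only obtain (i) and (ii). We make no claim of uniqueness, so radial symmetry in (b) is an assumption on the solution.

\section{Proof}\label{pr}

We fix a solution $(f_t)_{t\geq0}$ and keep the notation $z=v-v_*$. Balls are closed, and $C,c$ denote positive constants that may change from line to line. The collision frequency and the gain measure are
\[
\nu_t=U^{f_t},\qquad Q_t^+(A)=\iint_{v\neq v_*}|z|^\gamma\langle\indiq_A(v')\rangle f_t(dv)f_t(dv_*).
\]
The map $(t,x)\mapsto\nu_t(x)$ is lower semicontinuous. Exchanging $v$ and $v_*$ exchanges the laws of $v'$ and $v'_*$. For $r\geq 0$, we also set
\[
N_t^r(x)=1+\int\max(|x-v|,r)^\gamma f_t(dv),\qquad N_t=N_t^0=1+\nu_t.
\]
We will often use that $N_t^r(x)$ is nonincreasing in $r$, that $r^\ag N_t^r(x)$ is nondecreasing in $r$, and that $N_t^r(y)\leq(1+L)^\ag N_t^r(x)$ if $|x-y|\leq Lr$.

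The four velocities of a collision lie in $B(v,|z|)$. Since $v'+v'_*=v+v_*$, Taylor's formula gives $|\cA\varphi(v,v_*)|\leq C|z|^{2+\gamma}\sup_{B(v,|z|)}|\nabla^2\varphi|$. Consequently, for $0<\rho\leq|v|/4$,
\begin{equation}\label{near}
\int_{B(v,\rho)}|\cA\varphi(v,v_*)|f_t(dv_*)\leq C\rho^{2+\gamma}f_t(B(v,3\rho))\sup_{B(v,\rho)}|\nabla^2\varphi|.
\end{equation}
This is immediate if $\gamma>-2$, and follows from Lemma \ref{rad} otherwise. The restriction $\rho\leq |v|/4$ is the reason why we stay away from the origin in what follows.

We first show that the collision frequency at a given point cannot decrease quickly.

\begin{lem}\label{ricc}
For each $\eta>0$, there is $C_0=C_0(\eta)$ such that, for $|x|\geq\eta$, $r\geq0$ and $0\leq s\leq t$,
\begin{equation}\label{ric1}
\frac1{N_t^r(x)}\leq\frac{C_0}{N_s^r(x)}+C_0(t-s).
\end{equation}
In particular, if $2C_0(t-s)N_t^r(x)\leq1$, then $N_s^r(x)\leq2C_0N_t^r(x)$.
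\end{lem}

\begin{proof}
For $r\geq\eta$, we have $1\leq N^r\leq1+\eta^\gamma$ and the claim is clear. The case $r=0$ follows from the others by monotone convergence. So let $0<r<\eta$, and put $\ell(v)=(|v-x|^2+r^2)^{1/2}$. Let $\chi$ be a smooth cutoff equal to $1$ on $B(x,\eta/4)$ and supported in $B(x,\eta/2)$. Then $\varphi=\chi\ell^\gamma$ satisfies $|\nabla^2\varphi|\leq C\ell^{\gamma-2}$, and $X(s)=1+\int\varphi\,df_s$ satisfies $X(s)\leq N_s^r(x)\leq CX(s)$.

We bound the negative part of $\cA\varphi$. By symmetry, it suffices to consider pairs with $\ell(v_*)\leq\ell(v)$. Set $\rho=\ell(v)/20$. If $|z|>\rho$, dropping the gain terms gives
\[
\cA\varphi(v,v_*)\geq-|z|^\gamma\ell(v_*)^\gamma\geq-C\ell(v)^\gamma\ell(v_*)^\gamma.
\]
The pairs with $|z|\leq\rho$ only contribute if $B(v,\rho)$ meets $B(x,\eta/2)$. This forces $|v-x|\leq 3\eta/5$, whence $\rho\leq|v|/4$. Since $\ell(v)/2\leq\ell\leq2\ell(v)$ on $B(v,3\rho)$, (\ref{near}) yields
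\[
\int_{B(v,\rho)}|\cA\varphi(v,v_*)|f_s(dv_*)\leq C\ell(v)^{2\gamma}f_s(B(v,3\rho))\leq C\ell(v)^\gamma\int\ell^\gamma df_s.
\]
Thus $X'\geq-C(\int\ell^\gamma df_s)^2\geq-CX^2$ a.e., and $1/X(t)\leq1/X(s)+C(t-s)$.
\end{proof}

Next, we justify the use of discontinuous test functions where the frequency is bounded. For $0\leq s<t$, let
\[
G_{s,t}=\Big\{x\neq0:\ \sup_{u\in[s,t]}\nu_u(x)<\infty\Big\}.
\]

\begin{lem}\label{duh}
As measures on $G_{s,t}$,
\begin{equation}\label{duh1}
f_t=e^{-\int_s^t\nu_\tau d\tau}f_s+\int_s^te^{-\int_u^t\nu_\tau d\tau}Q_u^+\,du.
\end{equation}
\end{lem}

\begin{proof}
Let $K\subset\rd\setminus\{0\}$ be a compact set such that $\nu_u\leq M$ on $K$ for all $u\in[s,t]$. By lower semicontinuity, $G_{s,t}$ is an increasing union of such sets. Put $H(v,v_*)=(|z|+\dist(v,K))^\gamma$. If $x$ is a point of $K$ nearest to $v$, then $H(v,v_*)\leq|x-v_*|^\gamma$. Therefore
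\[
\iint H(v,v_*)f_u(dv)f_u(dv_*)\leq M.
\]
As $v'\in K$ implies $\dist(v,K)\leq|z|$, we also get $Q_u^+(K)\leq CM$.

For small $\rho$, choose a smooth $\chi_\rho:\rd\to[0,1]$, equal to $1$ on $K$, vanishing where $\dist(\cdot,K)\geq\rho$, and with $|\nabla^2\chi_\rho|\leq C\rho^{-2}$. Note that $\cA\chi_\rho(v,v_*)=0$ unless $\dist(v,K)\leq|z|+\rho$. Hence $|\cA\chi_\rho|\leq CH$ when $|z|>\rho$. By (\ref{near}), the pairs with $|z|\leq\rho$ contribute at most
\[
C\iint\rho^\gamma\indiq_{\{\dist(v,K)\leq2\rho,\ |z|\leq3\rho\}}f_u(dv)f_u(dv_*).
\]
This integrand is bounded by $CH$, and it tends to $0$ with $\rho$ wherever $H<\infty$. We may thus let $\rho\to0$ in (\ref{be}) by dominated convergence. Since $f_u$ has no atom in $K$, we obtain, for $\tau\in[s,t]$ and $A=K$,
\[
f_\tau(A)=f_s(A)+\int_s^\tau\Big(Q_u^+(A)-\int_A\nu_u\,df_u\Big)du.
\]
The same holds for each compact $A\subset K$, hence for each Borel $A\subset K$. This is a linear equation for a finite measure on $K$, with a bounded coefficient and a given source. By Gronwall's lemma in total variation it has a unique solution, which is (\ref{duh1}).
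\end{proof}

We now rule out atoms. The test function below follows the cascade down to a scale that shrinks to $0$ at time $t$.

\begin{lem}\label{atom}
If $f_0$ is not a Dirac mass, then $f_t$ has no atom, for any $t>0$.
\end{lem}

\begin{proof}
Suppose that $f_t$ has an atom of mass $m>0$. It is at the origin if $\gamma\leq-2$, and we can translate it there if $\gamma>-2$. We will show that $f_s=\delta_0$ for some $s<t$. This is enough: the closed set $\{s:f_s=\delta_0\}$ is then nonempty, and the same statement, applied at its minimum, shows that this minimum is $0$.

We use dilates of functions $\varphi(v)=h(|v|^2)$, with $h$ smooth, affine on $[0,1/2]$ and constant on $[2,\infty)$. By conservation of energy, $\cA\varphi(v,v_*)=0$ if $|v|,|v_*|\leq1/2$. Let $g$ be a dilate of some $f_s$, let $v\neq0$ and let $A$ be a Borel set. Separating $|z|>|v|/4$ from $|z|\leq|v|/4$ and using (\ref{near}), we find
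\begin{equation}\label{at}
\int_A|\cA\varphi(v,v_*)|g(dv_*)\leq C|v|^\gamma\big[g(A)+g(\{|v|/4\leq|v_*|\leq2|v|\})\big].
\end{equation}

{\it Step 1.} Fix $\kappa>0$, set $\ell(s)=(\kappa(t-s))^{1/\ag}$, and let $g_s$ be the image of $f_s$ under $v\mapsto v/\ell(s)$. We claim that for each $\eta>0$, as $s\uparrow t$,
\begin{equation}\label{conc}
g_s(B(0,\eta))\to m,\qquad\int_{|v|>\eta}|v|^\gamma g_s(dv)\to0.
\end{equation}
Given $\e>0$, choose $R>0$ with $f_t(B(0,R))<m+\e$. Then $f_u(B(0,R))\leq m+\e$ for $u$ close to $t$. Take $h$ nonincreasing, equal to $1-x$ on $[0,1/2]$ and to $0$ on $[2,\infty)$. For $\sqrt2L\leq R$, put $Z(u)=m+\e-\int h(|v|^2/L^2)f_u(dv)$. Then $Z(t)\leq\e$, and for $u$ close to $t$,
\[
f_u(\{L/2\leq|v|\leq R\})\leq4Z(u).
\]
By (\ref{at}) and scaling,
\[
|Z'(u)|\leq C\int_{|v|\geq L/2}|v|^\gamma f_u(dv)\leq CL^\gamma Z(u)+CR^\gamma.
\]
Hence $Z(s)\leq(\e+CR^\gamma(t-s))e^{CL^\gamma(t-s)}$. With $\sqrt2L=\eta\ell(s)$, the exponential is a constant independent of $s$ and $\e$, and $g_s(B(0,\eta))\geq m+\e-Z(s)$. As $\e$ is arbitrary and $g_s(B(0,\eta))\leq m+\e$ for $s$ close to $t$, the first limit follows. So does the second, because its integral is at most
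\[
\eta^\gamma\big[m+\e-g_s(B(0,\eta))\big]+(\ell(s)/R)^\ag.
\]

{\it Step 2.} Let $\chi$ be smooth, equal to $1$ on $[0,1]$, strictly decreasing on $[1,2]$ and zero on $[2,\infty)$. From now on, $\varphi(v)=|v|^2\chi(|v|^2)$. When $v_*=0$, we have $|v'|=|v|\cos(\theta/2)$ and $|v'_*|=|v|\sin(\theta/2)\leq|v|/\sqrt2$. Thus, for $v\neq0$,
\[
F(v):=2\cA\varphi(v,0)\geq|v|^{2+\gamma}\langle\sin^2(\theta/2)\rangle\big[\chi(|v|^2/2)-\chi(|v|^2)\big].
\]
So $F$ is continuous, nonnegative, and positive for $1<|v|<2$. Let $A=\{1/2\leq|v|\leq\sqrt3\}$. Since $v\cdot\nabla\varphi>0$ on a neighborhood of $\{1/2\leq|v|\leq1\}$, we can choose $\kappa$ so small that, for some $c_0>0$,
\[
\frac\kappa\ag\,v\cdot\nabla\varphi+mF\geq3c_0\quad\hbox{on }A.
\]
Then fix $\eta<1/8$ such that $|2\cA\varphi(v,v_*)-F(v)|\leq c_0$ for $v\in A$ and $|v_*|\leq\eta$.

The function $Y(s)=\int\varphi\,dg_s$ is locally Lipschitz on $[0,t)$. By (\ref{be}) and the chain rule, for a.e.\ $s$,
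\[
\kappa(t-s)Y'(s)=\frac\kappa\ag\int v\cdot\nabla\varphi\,dg_s+\iint\cA\varphi(v,v_*)g_s(dv)g_s(dv_*).
\]
We split the double integral, calling $v$ the velocity with the larger modulus. Each $o(1)$ below refers to $s\uparrow t$ and comes from (\ref{conc}).

$\bullet$ The pairs with $|v|<1/2$ contribute $0$.

$\bullet$ The pairs with $v\in A$ and $|v_*|\leq\eta$, counted in both orders, contribute at least $\int_A(mF-c_0-o(1))\,dg_s$.

$\bullet$ The pairs with $v\in A$ and $|v_*|>\eta$ contribute at least $-o(1)g_s(A)$, by (\ref{at}).

$\bullet$ If $|v|>\sqrt3$, then $\varphi(v)=0$ and $\cA\varphi(v,v_*)\geq-C|v|^\gamma\varphi(v_*)$, because $\varphi$ is supported in $B(0,\sqrt2)$. These pairs contribute at least $-o(1)Y(s)$.

Since $v\cdot\nabla\varphi=2\varphi$ for $|v|<1/2$, we get, for a.e.\ $s$ close to $t$,
\[
\kappa(t-s)Y'(s)\geq\frac{2\kappa}\ag\int_{|v|<1/2}\varphi\,dg_s+c_0\,g_s(A)-o(1)Y(s)\geq cY(s).
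\]
But $Y$ is bounded and $\int^tds/(t-s)=\infty$. So $Y(s)=0$ for all $s<t$ close to $t$. Together with (\ref{conc}), this provides $L>0$ and a nontrivial compact interval $I\subset(0,t)$ such that
\begin{equation}\label{gap}
f_s(\{0\})\geq m/2\quad\hbox{and}\quad f_s(\{0<|v|<\sqrt2L\})=0\quad\hbox{for all }s\in I.
\end{equation}

{\it Step 3.} Under (\ref{gap}), the nonnegative function $\varphi_L=\varphi(\cdot/L)$ vanishes $f_s$-a.e.\ for $s\in I$. Hence $\cA\varphi_L\geq0$, $f_s\otimes f_s$-a.e., and (\ref{be}) gives
\[
0\geq\frac m2L^\gamma\int_Ids\int_{v\neq0}F(v/L)f_s(dv).
\]
It follows that $f_s(\{0<|v|<2L\})=0$ for a.e.\ $s\in I$, and then for all $s\in I$ by weak continuity. So (\ref{gap}) holds with $\sqrt2L$ in place of $L$. Iterating, we conclude that $f_s=\delta_0$ on $I$.
\end{proof}

The next lemma bounds the number of collisions whose products are likely to survive until a given time $t$. We use the collision measure
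\[
\Pi(ds,dv,dv_*)=\indiq_{\{v\neq v_*\}}|z|^\gamma\,ds\,f_s(dv)f_s(dv_*).
\]
We also need a formula for $|v'|$. If $\alpha\in[0,\pi]$ is the angle between $v$ and $v_*$, expanding the square gives
\begin{equation}\label{mod}
|v'|^2=|v|^2\cos^2(\theta/2)+|v_*|^2\sin^2(\theta/2)+\xi\,|v||v_*|\sin\theta\sin\alpha,
\end{equation}
where $\xi$ is distributed as one coordinate of a uniform point of the unit sphere of $\rr^{d-1}$, whatever $v,v_*$ and $\theta$ are. For $d=2$, $\xi=\pm1$.

\begin{lem}\label{late}
Assume (a) or (b). Fix $t>0$ and $\eta\in(0,1)$, and let $D=\{\eta\leq|x|\leq1/\eta\}$. There is $c_1>0$ such that $\Pi(\cL)<\infty$, where
\[
\cL=\big\{(s,v,v_*):\ 0\leq s<t,\ \dist(v,D)\leq3|z|,\ (t-s)N_t^{|z|}(v)\leq c_1\big\}.
\]
\end{lem}

\begin{proof}
Constants may depend on $\eta$. Let $C_0=C_0(\eta/2)$ and
\[
K_s=\{x:\ |x|\geq\eta/2,\ 4C_0(t-s)N_t(x)\leq1\}.
\]

{\it Step 1.} We check that
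\begin{equation}\label{surv}
\int_0^tQ_s^+(K_s)\,ds\leq e.
\end{equation}
For $k\geq0$, let $A_k=\{|x|\geq\eta/2:2^k\leq N_t(x)<2^{k+1}\}$ and $s_k=\max(0,t-2^{-k-2}/C_0)$. By Lemma \ref{ricc}, $\nu_u\leq2^{k+2}C_0$ on $A_k$ for $u\in[s_k,t]$. Lemma \ref{duh} then gives $f_t(A_k)\geq e^{-1}\int_{s_k}^tQ_s^+(A_k)ds$. Since $K_s\cap A_k$ is empty for $0\leq s<s_k$, summing over $k$ yields (\ref{surv}).

The collisions with $|z|\geq r_0$ and $s<t$ have $\Pi$-measure at most $tr_0^\gamma$. It remains to bound, for some small $r_0$, the part of $\cL$ where $|z|<r_0$ by a multiple of the integral in (\ref{surv}). We take $r_0$ so small that all velocities below have modulus between $\eta/2$ and $2/\eta$.

\vip

{\it Step 2: case (a).} There is a nonzero measure $\beta_0\leq\beta$ with a bounded density, supported away from $0$. Under $\beta_0$, the distribution of $v'$ is at most $C$ times the uniform law on the sphere with diameter $[v,v_*]$. Since $\gamma>1-d$, the mean of $|\cdot-w|^\gamma$ on this sphere is at most $C\max(|v-w|,|z|)^\gamma$, for every $w$. The integral of $N_t(v')$ under $\beta_0$ is therefore at most $CN_t^{|z|}(v)$. By Markov's inequality, for some $C_1$,
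\[
\big\langle\indiq_{\{N_t(v')\leq C_1N_t^{|z|}(v)\}}\big\rangle\geq c.
\]
With $c_1=1/(4C_0C_1)$, we deduce that $\langle\indiq_{K_s}(v')\rangle\geq c$ on $\cL\cap\{|z|<r_0\}$, as required.

\vip

{\it Step 3: case (b).} Fix $s$ and $v$, with $\dist(v,D)\leq3r_0$. For $r=2^{-k}r_0$, $k\geq1$, consider the disjoint sets
\[
S_r=\big\{v_*:\ \big||v_*|-|v|\big|\leq2r,\ r\leq\alpha<2r\big\}.
\]
We have $cr\leq|z|\leq Cr$ on $S_r$. Radial symmetry gives $f_s(B(v,2r))\leq Cf_s(S_r)$.

Choose $\theta_0>0$ with $\beta([\theta_0,\pi/2])>0$. Draw $v_*$ from $f_s$ conditioned on $S_r$, and fix $|v_*|$, $\theta\geq\theta_0$ and $\xi$ with $|\xi|\geq1/2$. Then $\alpha$ has a density bounded by $C/r$. By (\ref{mod}), so does $|v'|$, and $\big||v'|-|v|\big|\leq Cr$. As $N_t$ is radial, the conditional mean of $N_t(v')$ is at most $C$ times the mean of $N_t$ on $B(v,Cr)$. The latter is at most $CN_t^r(v)$, because $\gamma>-d$. By Markov's inequality, for some $C_1$,
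\[
r^\gamma f_s(B(v,2r))\leq C\int_{S_r}|z|^\gamma\big\langle\indiq_{\{N_t(v')\leq C_1N_t^r(v)\}}\big\rangle f_s(dv_*).
\]
Take $c_1=2^\gamma/(4C_0C_1)$. If $(s,v,v_*)\in\cL$ for some $v_*$ with $r\leq|z|<2r$, then $(t-s)N_t^r(v)\leq2^\ag c_1$, so the last indicator is at most $\indiq_{K_s}(v')$. Summing over these values of $r$, we get
\[
\int_{0<|z|<r_0}\indiq_\cL(s,v,v_*)|z|^\gamma f_s(dv_*)\leq C\int_{v_*\neq v}|z|^\gamma\langle\indiq_{K_s}(v')\rangle f_s(dv_*).
\]
Integration against $ds\,f_s(dv)$ ends the proof.
\end{proof}

We will use two consequences of the Besicovitch covering theorem, see Mattila \cite[Chapter 2]{M}. Let $\mu,\lambda$ be finite measures on $\rd$. First,
\begin{equation}\label{bes}
\mu\big(\{x:\ \lambda(B(x,r))>\tfrac12\mu(B(x,r))\hbox{ for some }r>0\}\big)\leq C\lambda(\rd),
\end{equation}
where $C$ depends only on $d$. Second, if $E$ is a Borel set, then $\mu$-a.e.\ $x\in E$ is a density point, that is $\mu(E\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$.

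\begin{lem}\label{fin}
Assume (a) or (b), and that $f_0$ is not a Dirac mass. For every $t>0$, $\nu_t<\infty$ $f_t$-almost everywhere.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{atom}, $f_t$ has no atom, so $f_t(D\cap\{\nu_t=\infty\})>0$ for some annulus $D$ as in Lemma \ref{late}. For $\delta\in(0,t)$, define
\[
\lambda_\delta(A)=\int_{\cL\cap\{s\geq t-\delta\}}\langle\indiq_A(v')\rangle\,d\Pi.
\]
The mass of $\lambda_\delta$ tends to $0$ with $\delta$, by Lemma \ref{late}. Thanks to (\ref{bes}), there are $\delta_0\in(0,t)$ and a Borel set $E\subset D\cap\{\nu_t=\infty\}$ such that $f_t(E)>0$ and
\begin{equation}\label{good}
\lambda_{\delta_0}(B(x,r))\leq\tfrac12f_t(B(x,r))\quad\hbox{for all }x\in E,\ r>0.
\end{equation}
Note that $f_t(B(x,r))>0$ for $x\in E$, since $\nu_t(x)=\infty$. We set $r_0=\eta/8$ and $c_2=\min(4^\gamma c_1,1/(2C_0(\eta)))$.

\vip

{\it Step 1.} We show that the mass found near a point of $E$ at time $t$ was already there a little earlier. Let $x\in E$, $0<r\leq r_0$ and $0<\delta\leq\min(\delta_0,c_2/N_t^r(x))$. Let $\phi(v)=\chi(|v-x|/r)$, with $\chi$ as in Step 2 of Lemma \ref{atom}. For $s\in[t-\delta,t]$, put
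\[
X(s)=\int\phi\,df_s,\qquad Y(s)=f_s(B(x,6r)).
\]
By (\ref{near}) and Lemma \ref{ricc}, the contribution to $X'(s)$ of the pairs with $|z|\leq r$ is at most
\[
Cr^\gamma f_s(B(x,3r))Y(s)\leq CN_s^r(x)Y(s)\leq CY(s)/\delta.
\]
The other pairs contribute at most
\[
q(s)=\iint_{|z|>r}|z|^\gamma\langle\phi(v')\rangle f_s(dv)f_s(dv_*).
\]
If $|z|>r$ and $\phi(v')>0$, then $|v-x|\leq3|z|$ and $N_t^{|z|}(v)\leq4^\ag N_t^r(x)$, so that $(s,v,v_*)\in\cL$ for $s<t$. Since $\phi$ is a mixture of indicators of balls centered at $x$, (\ref{good}) implies
\[
\int_{t-\delta}^tq(s)\,ds\leq\int\phi\,d\lambda_{\delta_0}\leq\tfrac12X(t).
\]
Thus the absolutely continuous function $Z(s)=\big(X(s)+\int_s^tq(u)du-\frac12X(t)\big)_+$ satisfies
\begin{equation}\label{Z}
0\leq Z\leq Y,\qquad Z'\leq CY/\delta\ \hbox{ a.e.},\qquad Z(t)\geq\tfrac12f_t(B(x,r)).
\end{equation}

{\it Step 2.} We prove that
\begin{equation}\label{carl}
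\iint_{E\times E}\indiq_{\{0<|x_1-x_2|<r_0\}}\frac{|x_1-x_2|^\gamma}{N_t^{|x_1-x_2|}(x_1)}f_t(dx_1)f_t(dx_2)<\infty.
\end{equation}
Let $r\leq r_0$, and let $x_1,x_2\in E$ satisfy $20r\leq|x_1-x_2|<40r$. Put $\delta=c_3/N_t^{|x_1-x_2|}(x_1)$. If the constant $c_3$ is small enough, Step 1 applies to both points with this $\delta$, and provides $Y_1,Z_1,Y_2,Z_2$. By (\ref{Z}), $Z_1Z_2\leq Y_1Y_2$ and $(Z_1Z_2)'\leq CY_1Y_2/\delta$. Integrating from $s$ to $t$ and averaging over $s\in[t-\delta,t]$, we obtain
\[
f_t(B(x_1,r))f_t(B(x_2,r))\leq4Z_1(t)Z_2(t)\leq\frac C\delta\int_{t-\delta}^tY_1(s)Y_2(s)\,ds.
\]
If $s\in[t-\delta,t)$, $v\in B(x_1,6r)$ and $v_*\in B(x_2,6r)$, then $N_t^{|z|}(v)\leq2^\ag N_t^r(x_1)$, and $(s,v,v_*)$ belongs to $\cL_r:=\cL\cap\{8r\leq|z|\leq52r\}$. Therefore
\[
\frac{|x_1-x_2|^\gamma}{N_t^{|x_1-x_2|}(x_1)}\leq C\int_{\cL_r}\frac{\indiq_{\{|v-x_1|\leq6r\}}}{f_t(B(x_1,r))}\,\frac{\indiq_{\{|v_*-x_2|\leq6r\}}}{f_t(B(x_2,r))}\,d\Pi.
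\]
A ball of radius $6r$ is covered by a bounded number of balls of diameter $r$, so that $\int_{B(v,6r)}f_t(dx)/f_t(B(x,r))\leq C$ for every $v$. Hence the part of the integral (\ref{carl}) where $20r\leq|x_1-x_2|<40r$ is at most $C\,\Pi(\cL_r)$. We sum over $r=2^{-k}r_0$, $k\geq 0$. Each collision belongs to at most three of the sets $\cL_r$, so (\ref{carl}) follows from Lemma \ref{late}.

\vip

{\it Step 3.} By (\ref{carl}), there is a density point $x\in E$ such that
\[
J(r):=\int_E\indiq_{\{0<|x-y|\leq r\}}\frac{|x-y|^\gamma}{N_t^{|x-y|}(x)}f_t(dy)\to0\quad\hbox{as }r\to0.
\]
On the other hand, the two monotonicity properties of $N_t^r$ show that for all $\rho>0$ and $y\neq x$,
\[
\frac{|x-y|^\gamma}{N_t^{|x-y|}(x)}\geq\frac{\max(|x-y|,\rho)^\gamma}{N_t^\rho(x)}.
\]
Using $f_t(\{x\})=0$ and Fubini's theorem, we deduce that
\[
J(r)\geq\frac{\ag\int_\rho^\infty f_t\big(E\cap B(x,\min(u,r))\big)u^{\gamma-1}du}{1+\ag\int_\rho^\infty f_t(B(x,u))u^{\gamma-1}du}.
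\]
As $\rho\to0$, the denominator tends to $N_t(x)=\infty$. Since $x$ is a density point, the ratio tends to $1$. So $J(r)\geq1$ for all $r>0$, a contradiction.
\end{proof}

{\it Proof of Theorem \ref{main}.} Existence is Proposition \ref{exist} below, and (i) is Lemma \ref{atom}. For the other points, we first claim that for any $t>0$ and any finite measure $\lambda$,
\begin{equation}\label{qe}
\lambda\big(\{U^\lambda<\infty\}\setminus G_{0,t}\big)=0.
\end{equation}
Indeed, let $x\neq0$, $s\in[0,t]$ and $C_0=C_0(|x|)$. Integrating the lower bound on $N_{s+u}(x)$ given by (\ref{ric1}) over $u\in[0,1]$, we find
\[
\int_0^{t+1}N_u(x)\,du\geq C_0^{-1}\log(1+N_s(x)).
\]
So $x\in G_{0,t}$ as soon as $U^\mu(x)<\infty$, where $\mu=\int_0^{t+1}f_u\,du$. By Lemma \ref{pot}, this holds $\lambda$-a.e.\ on $\{U^\lambda<\infty\}$. Since $\lambda$ has no atom in that set, (\ref{qe}) follows.

\vip

If (\ref{C}) fails, there is a Lebesgue-null set $A\subset\{U^{f_0}<\infty\}$ with $f_0(A)>0$. By (\ref{qe}), $f_0(A\cap G_{0,t})>0$. Then (\ref{duh1}) gives $f_t(A)>0$ for all $t$, which proves (ii).

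\vip

Assume now (\ref{C}), and (a) or (b). By Lemma \ref{fin} and (\ref{qe}), $f_t$ is carried by $G_{0,t}$ for each $t>0$. By (\ref{C}), $f_0^{\rm sing}(G_{0,t})=0$. Thus (\ref{duh1}) shows that for any Lebesgue-null Borel set $A$,
\begin{equation}\label{null}
Q_s^+(A)=0\ \hbox{ for all }s>0\quad\Longrightarrow\quad f_t(A)=0\ \hbox{ for all }t>0.
\end{equation}
We fix such a set $A$ and check that $Q_s^+(A)=0$ for $s>0$.

In case (b), $Q_s^+$ is rotation invariant. Almost every sphere centered at $0$ meets $A$ in a set of zero surface measure. It therefore suffices to see that $|v'|$ has a density when $(v,v_*)$ has law $f_s\otimes f_s$. This follows from (\ref{mod}), as in the argument of \cite{F08}: almost surely $\xi|v||v_*|\sin\theta\neq0$, because $f_s(\{0\})=0$, and $\alpha$ has a density given $|v|,|v_*|,\theta,\xi$.

In case (a), write $v'=v_*+(z\cdot n)n$, where the unit vector $n$ makes the angle $\theta/2$ with $z$. As $\beta$ has a density, $n$ has a density on the unit sphere. For $w\in\rd$, let $A_w$ be the Borel set of those $v$ such that $w+((v-w)\cdot n)n\in A$ for a set of $n$ of positive surface measure. For a.e.\ $n$, the set $\{r\in\rr:w+rn\in A\}$ is Lebesgue-null. By Fubini's theorem, $A_w$ is thus negligible for every probability measure whose one-dimensional projections have densities. This applies to a Gaussian law, so $A_w$ is Lebesgue-null. It also applies to the law of $v'$ given $v\neq v_*$, which has a density on a sphere, so $Q_s^+(A_w)=0$ for all $s$. By (\ref{null}), $f_s(A_w)=0$ for all $s>0$ and all $w$. Since $\langle\indiq_A(v')\rangle=0$ for $v\notin A_{v_*}$, we conclude that $Q_s^+(A)=0$. This proves (iii).
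\qed

\vip

{\it Proof of Proposition \ref{lin}.} Let $\Gamma$ be the unit circle, $\Delta(v)=\dist(v,\Gamma)$ and $\nu=U^{f_0}$. Since $f_0(B(v,r))\leq Cr$, we have $\nu\leq C\Delta^{1+\gamma}$. In this proof, $Q_s^+$ is defined with $f_s(dv)f_0(dv_*)$. If $v$ or $v'$ lies in a compact set disjoint from $\Gamma$, then $|z|$ is bounded below. Dominated convergence thus allows indicators of such sets as test functions, and as in Lemma \ref{duh},
\begin{equation}\label{duhl}
f_t=\int_0^te^{-(t-s)\nu}Q_s^+\,ds\quad\hbox{on }\rr^2\setminus\Gamma.
\end{equation}

{\it Step 1.} Suppose that $p=f_t(\Gamma)>0$ for some $t>0$. For small $\e$, we use the test function $\varphi=\min(1,(2-\Delta/\e)_+)$. As $-2<\gamma<-1$,
\[
\int|z|^\gamma\langle|\varphi(v')-\varphi(v)|\rangle f_0(dv_*)\leq\int|z|^\gamma\min(1,|z|/\e)f_0(dv_*)\leq C\e^{1+\gamma}.
\]
Hence $f_s(\{\Delta\leq2\e\})\geq p/2$ for $s\in[t-cp\e^{\ag-1},t]$.

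Choose $\theta_0>0$ with $\beta([\theta_0,\pi/2])>0$, and then a large constant $L$. Let $\Delta(v)\leq2\e$ and $\theta\geq\theta_0$, and let $v_*\in\Gamma$ satisfy $L\e\leq|z|\leq2L\e$. For $\e$ small, $\sin\alpha\geq|z|/2$, and (\ref{mod}) gives $\big||v'|^2-1\big|\geq\frac14L\e\sin\theta_0-5\e$. So $v'$ lies in $A_\e=\{\e\leq\Delta\leq2L\e\}$. These $v_*$ form a set of $f_0$-measure at least $c\e$, whence $Q_s^+(A_\e)\geq cp\e^{1+\gamma}$ on the above time interval. Since $\nu\leq C\e^{1+\gamma}$ on $A_\e$, (\ref{duhl}) yields $f_t(A_\e)\geq cp^2$. This is impossible as $\e\to0$. Thus $f_t(\Gamma)=0$ for all $t>0$.

\vip

{\it Step 2.} By (\ref{duhl}) and Step 1, the implication (\ref{null}) now holds for every Borel set. In complex notation, $v'=av+(1-a)v_*$ with $a=(1+e^{\pm i\theta})/2\notin\{0,1\}$. Two successive collisions with partners $w_1,w_2$ send $v$ to
\[
a_2a_1v+a_2(1-a_1)w_1+(1-a_2)w_2,
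\]
which has a density when $w_1,w_2$ are independent and uniform on $\Gamma$. Let $A$ be Lebesgue-null and $A'=\{v:\int\langle\indiq_A(v')\rangle f_0(dv_*)>0\}$. We have just seen that $Q_s^+(A')=0$ for all $s$. Using (\ref{null}) twice, we get successively, for all $t>0$, that $f_t(A')=0$, $Q_t^+(A)=0$ and $f_t(A)=0$.
\qed

\vip

It remains to build solutions. This is a standard compactness argument, compare \cite{F08,MWY}.

\begin{prop}\label{exist}
Assume $(A)$ and $\gamma\in(-d,0)$. For any probability measure $f_0$, radial if $\gamma\leq-2$, there is a solution starting from $f_0$. It can be chosen radial if $f_0$ is radial.
\end{prop}

\begin{proof}
Below, $\mu$ ranges over all probability measures if $\gamma>-2$, and over the radial ones otherwise. For each test function $\varphi$,
\begin{equation}\label{ui}
\lim_{\rho\to0}\ \sup_\mu\iint_{|z|\leq\rho}|\cA\varphi(v,v_*)|\mu(dv)\mu(dv_*)=0.
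\end{equation}
If $\gamma>-2$, this follows from $|\cA\varphi|\leq C|z|^{2+\gamma}$. If $\gamma\leq-2$ and $\varphi\in\cT$, then $\cA\varphi$ vanishes near $(0,0)$, so for small $\rho$ only $|v|\geq c$ matters. Lemma \ref{rad} then bounds the integral by $C\rho^{d+1+\gamma}$. In particular,
\[
C_\varphi:=\sup_\mu\iint|\cA\varphi(v,v_*)|\mu(dv)\mu(dv_*)<\infty,
\]
and all the terms in (\ref{be}) make sense.

Define $\cA_n$ by replacing $|z|^\gamma$ with $\min(|z|^\gamma,n)$. The corresponding equation has bounded rates. Picard iteration in total variation gives it a unique solution $(f_t^n)_{t\geq0}$ made of probability measures, which is radial if $f_0$ is. The maps $t\mapsto\int\varphi\,df_t^n$ are $C_\varphi$-Lipschitz. By scaling, $C_{\varphi(\cdot/L)}=L^\gamma C_\varphi$. Taking $\varphi\geq0$ equal to $0$ near the origin and to $1$ near infinity, and letting $L\to\infty$, we see that the $f_t^n$ are tight, uniformly in $n$ and for bounded $t$. By the Arzel\`a-Ascoli theorem, a subsequence converges weakly, for all $t$, to a weakly continuous family $(f_t)_{t\geq0}$. Each $\cA_k\varphi$ is bounded and continuous, and (\ref{ui}) shows that $\iint|(\cA-\cA_k)\varphi|\,d\mu\,d\mu\to0$ as $k\to\infty$, uniformly in $\mu$. We can therefore pass to the limit in the equation.
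\end{proof}

\section{Appendix}

The first lemma, used with $p=2+\gamma$, completes the proofs of (\ref{near}) and (\ref{ui}).

\begin{lem}\label{rad}
Let $p\in(1-d,0]$. There is $C$ such that for every radial probability measure $\mu$ and all $0<\rho\leq|v|/4$,
\[
\int_{B(v,\rho)}|v-v_*|^p\mu(dv_*)\leq C\rho^p\mu(B(v,3\rho)),\qquad\mu(B(v,3\rho))\leq C(\rho/|v|)^{d-1}.
\]
\end{lem}

\begin{proof}
By linearity, we may assume that $\mu$ is uniform on a sphere of radius $a\geq|v|/4$, since smaller spheres miss $B(v,3\rho)$. Then $\mu(B(v,u))\leq C(u/a)^{d-1}$ for all $u>0$. This gives the second bound. As $p>1-d$, it also shows that the integral is at most $C\rho^p(\rho/a)^{d-1}$. The integral vanishes unless $\big|a-|v|\big|\leq\rho$. In that case $B(v,3\rho)$ contains a cap of radius $2\rho\leq a$, so that $\mu(B(v,3\rho))\geq c(\rho/a)^{d-1}$.
\end{proof}

The second lemma is classical in potential theory, see Landkof \cite{L}. We recall the short argument.

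\begin{lem}\label{pot}
If $\lambda,\mu$ are finite measures on $\rd$, then $U^\mu<\infty$ $\lambda$-almost everywhere on $\{U^\lambda<\infty\}$.
\end{lem}

\begin{proof}
Fix $M$ such that the closed set $K=\{U^\lambda\leq M\}$ is nonempty. For $y\in\rd$, let $x$ be a point of $K$ nearest to $y$. Then $|x-w|\leq2|y-w|$ for all $w\in K$, whence $\int_K|y-w|^\gamma\lambda(dw)\leq2^\ag M$. Integrating against $\mu(dy)$, we get $\int_KU^\mu d\lambda\leq2^\ag M\mu(\rd)<\infty$. We conclude by letting $M\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} F. Abrahamsson, Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation, Comm. Partial Differential Equations 24 (1999), 1501--1535.

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

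\bibitem{Fi} A.F. Filippov, On the distribution of the sizes of particles which undergo splitting, Theory Probab. Appl. 6 (1961), 275--294.

\bibitem{F08} N. Fournier, A new regularization possibility for the Boltzmann equation with soft potentials, Kinet. Relat. Models 1 (2008), 405--414.

\bibitem{F15} N. Fournier, Finiteness of entropy for the homogeneous Boltzmann equation with measure initial condition, Ann. Appl. Probab. 25 (2015), 860--897.

\bibitem{GM} C. Graham, S. M\'el\'eard, Existence and regularity of a solution of a Kac equation without cutoff using the stochastic calculus of variations, Comm. Math. Phys. 205 (1999), 551--569.

\bibitem{L} N.S. Landkof, Foundations of modern potential theory, Springer, 1972.

\bibitem{LM} X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation, Part II: Rate of convergence to equilibrium, arXiv:1306.0764.

\bibitem{M} P. Mattila, Geometry of sets and measures in Euclidean spaces, Cambridge University Press, 1995.

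\bibitem{MWY} Y. Morimoto, S. Wang, T. Yang, Measure valued solutions to the spatially homogeneous Boltzmann equation without angular cutoff, arXiv:1603.02096.

\bibitem{MY} Y. Morimoto, T. Yang, Smoothing effect of the homogeneous Boltzmann equation with measure valued initial datum, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 429--442.

\bibitem{MV} C. Mouhot, C. Villani, Regularity theory for the spatially homogeneous Boltzmann equation with cut-off, Arch. Ration. Mech. Anal. 173 (2004), 169--212.

\bibitem{TW} Y. Tu, S. Wang, On the Villani conjecture for measure-valued solutions to the homogeneous Boltzmann equation with Debye--Yukawa potential, arXiv:2611.39104.

\bibitem{V} C. Villani, A review of mathematical topics in collisional kinetic theory, Handbook of mathematical fluid dynamics, Vol. I, North-Holland, 2002, 71--305.

\end{thebibliography}

\end{document}
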